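\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Complex Hadamard Matrices -- An Explicit Quantum Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brannan, Gromada, Hern\'andez Palomares and Priebe proved that any two complex
Hadamard matrices of size $n$ are weakly quantum equivalent. Their argument
combines a graphical calculus with Tannaka--Krein reconstruction of Galois
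objects. We give a short direct proof by writing down the equivalence. It is a
product of two diagonal unitaries and two magic unitaries, with entries acting
on the $L^2$-space of the quantum permutation group $S_n^+$. The only fact
about quantum groups that we need is the existence of the Haar state. The
corresponding theorem for real Hadamard matrices follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

A matrix $H\in M_n(\C)$ is called a (complex) Hadamard matrix if $|H_{ij}|=1$
for all $i,j$ and $n^{-1/2}H$ is unitary. Two such matrices $H,H'$ are
equivalent if $H'q=pH$ for some unitary monomial matrices $p,q$. Already for
$n=4$ there is a continuum of equivalence classes.

The picture changes when the entries of $p$ and $q$ are allowed to be
operators. Gromada \cite{Gro22} showed that \emph{real} Hadamard matrices of
size $n$ form a single class when $p,q$ are taken from the hyperoctahedral
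quantum group $H_n^+$. Chan and Martin \cite{CM24} independently proved the
parallel statement for Hadamard graphs, using the description of quantum
isomorphism by planar homomorphism counts \cite{MR20}. For complex matrices,
Brannan, Gromada, Hern\'andez Palomares and Priebe \cite{BGHP26} introduced
\emph{weak quantum equivalence}, where $p,q$ are taken from the free
complexification $K_n^+$ of $H_n^+$. This note gives a new proof of their first
main result \cite[Theorem 4.1]{BGHP26}.

\begin{thmx}[\cite{BGHP26}, see Theorem \ref{T.main}]
Any two complex Hadamard matrices of the same size are weakly quantum
equivalent.
\end{thmx}

The proof in \cite{BGHP26} follows the method of \cite{Gro22} and has three
stages. First, Tannaka--Krein duality describes the representation category of
the quantum automorphism group of $H$ by planar diagrams. Next, a reduction
result from \cite{Gro22} shows that the values of closed diagrams depend only
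on $n$, so that the categories of $H$ and $H'$ are monoidally equivalent.
Finally, the reconstruction theorem for Galois objects
\cite[Theorem 2.3.11]{NT13} turns this equivalence into a non-zero
C$^*$-algebra containing the entries of $p$ and $q$.

We replace all three stages by the formula
\[
p=D\,W\,V^\dag Z,\qquad q=H'^{-1}pH.
\]
Here $D$ and $Z$ are diagonal, while $V$ and $W$ are magic unitaries whose
entries are convolution operators on $L^2(S_n^+)$. The matrix $V$ is built from
$H$ by convolving on one side, and $W$ is built from $H'$ by convolving on the
other. Their entries therefore commute, so $WV^\dag$ is magic as well. This is
why no relation between $H$ and $H'$ is needed. The verification consists of
two lemmas and two one-line computations.

Several ingredients are known. For the magic unitary of a Hadamard matrix, see
Banica and Nicoara \cite{BN07}. That it stays magic when its two pairs of
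indices are exchanged is noted in \cite[Proposition 2.1]{Ban14} and
\cite[Proposition 2.3]{BB14}. The algebraic reason why $V$ is magic appears in
Banica's proof of \cite[Theorem 2.3]{Ban14}, a duality theorem for finite
quantum groups. The definition of $V$ and $W$ is the usual one for regular
representations \cite{BS93}, and the first step of Lemma \ref{L.criterion}
adapts the familiar passage from commuting squares to biunitaries (see e.g.\
\cite{Ban00}). Our way of combining these facts was suggested by Gromada's
description of his category in terms of two Temperley--Lieb categories
\cite{Gro22} and by the notion of a Heisenberg pair \cite{MRW14}. None of these
results is assumed below.

Section \ref{sec:prelims} collects the definitions and recalls the Haar state.
Section \ref{sec:main} contains the proof and its consequence for real
matrices.

\section{Preliminaries}\label{sec:prelims}

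\subsection{Notation}

Matrix indices run over $1,\dots,n$, and $\A$ is a non-zero unital
C$^*$-algebra. We identify $M_n(\A)$ with $M_n(\C)\otimes\A$ and a scalar
matrix $X$ with $X\otimes1$. For $v\in M_n(\A)$ we put
\[
(v^\dag)_{ij}=v_{ji}^*,\qquad \bar v_{ij}=v_{ij}^*,\qquad
\Tr v=\sum_i v_{ii}\in\A .
\]
Linear maps defined on $\A$ are applied to matrices entrywise.

\subsection{Quantum equivalence}

We use the definitions of \cite[Sections 3.3 and 3.4]{BGHP26}. For
$v\in M_n(\A)$, the notation $v\in K_n^+$ means that $v$ and $\bar v$ are
unitary and
\begin{equation}\label{eq.Kn}
v_{ik}v_{il}^*\,\delta_{ij}=v_{ik}v_{jk}^*\,\delta_{kl}
\qquad\text{for all }i,j,k,l.
\end{equation}
The notation $v\in H_n^+$ means that $v$ is unitary and its entries are
self-adjoint partial isometries.

\begin{definition}
Hadamard matrices $H,H'$ of size $n$ are \emph{weakly quantum equivalent} if
the equation $H'q=pH$ has a solution $p,q\in K_n^+$ over some $\A$. They are
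\emph{$2$-quantum equivalent} if it has a solution $p,q\in H_n^+$.
\end{definition}

\subsection{Quantum permutations}

A matrix $v\in M_n(\A)$ is \emph{magic} if its entries are projections and
every row and column sums to $1$. Projections that sum to $1$ are mutually
orthogonal, so a magic matrix is unitary. We will use the following observation
twice.
\begin{itemize}
\item[$(*)$] If $v,w$ are magic and the entries of $v$ commute with those of
$w$, then $vw$ is magic.
\end{itemize}
Indeed, $\sum_c v_{ac}w_{cb}$ is a sum of mutually orthogonal projections, and
summing it over $a$ or over $b$ gives $1$.

Wang's algebra $C(S_n^+)$ \cite{Wan98} is the universal unital C$^*$-algebra
generated by the entries of an $n\times n$ magic matrix $u$. It carries the
unital $*$-homomorphism $\Delta\colon C(S_n^+)\to C(S_n^+)\otimes C(S_n^+)$
given by $\Delta(u_{jk})=\sum_i u_{ji}\otimes u_{ik}$. For $m\geq1$, let
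$u^{\otimes m}$ be the unitary $n^m\times n^m$ matrix with entries
$u_{j_1k_1}\cdots u_{j_mk_m}$. The entries of all these matrices span a dense
subspace of $C(S_n^+)$.

By Woronowicz \cite{Wor87}, there is a state $h$ on $C(S_n^+)$, the \emph{Haar
state}, with
\begin{equation}\label{eq.Haar}
(\id\otimes h)\Delta(x)=h(x)1=(h\otimes\id)\Delta(x)\qquad(x\in C(S_n^+)).
\end{equation}
Let $L^2(S_n^+)$ be its GNS space and $\Omega$ the cyclic unit vector. We use
the same symbol for an element of $C(S_n^+)$ and for its action on
$L^2(S_n^+)$.

\begin{remark}
For completeness, here is the standard proof of \eqref{eq.Haar}. Choose a
faithful state $\varphi$ on the separable algebra $C(S_n^+)$. Put
$\varphi_1=\varphi$ and $\varphi_{r+1}=(\varphi_r\otimes\varphi)\Delta$, and
let $h$ be a weak$^*$ cluster point of the means
$\frac1N\sum_{r=1}^N\varphi_r$. For $U=u^{\otimes m}$, the matrix
$T=\varphi(U)$ is a contraction and $\varphi_r(U)=T^r$. Hence $\Pi=h(U)$
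satisfies $T\Pi=\Pi=\Pi T$, and
\[
\varphi\big((U\Pi-\Pi)^\dag(U\Pi-\Pi)\big)=\Pi^\dag(2I-T-T^\dag)\Pi=0 .
\]
Faithfulness gives $U\Pi=\Pi$, and symmetrically $\Pi U=\Pi$. This is
\eqref{eq.Haar} for the entries of $U$.
\end{remark}

\section{Construction of a quantum equivalence}\label{sec:main}

Throughout this section, $H$ and $H'$ are arbitrary complex Hadamard matrices
of size $n$. A prime on an object built from $H$ denotes the same object built
from $H'$.

\begin{theorem}\label{T.main}
There are $p,q\in K_n^+$ with entries in $B(L^2(S_n^+))$ such that $H'q=pH$.
\end{theorem}

\subsection{A criterion}

Let $(e_j)$ be the standard basis of $\C^n$ and let $f_j=n^{-1/2}He_j$. Denote
the corresponding rank one projections by
\[
E_j=e_je_j^\dag,\qquad F_j=f_jf_j^\dag=HE_jH^{-1},\qquad\text{so that}\quad
(F_j)_{ab}=\tfrac1nH_{aj}\bar H_{bj}.
\]
Note that $\Tr(E_iF_j)=\Tr(E_iF'_j)=\frac1n$ for all $i,j$.

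\begin{lemma}\label{L.criterion}
Let $p\in M_n(\A)$ be unitary. Suppose there are magic matrices
$P,Q\in M_n(\A)$ such that, for all $j$,
\begin{equation}\label{eq.criterion}
pE_jp^\dag=\sum_iE_i\otimes P_{ij},\qquad
pF_jp^\dag=\sum_iF'_i\otimes Q_{ij}.
\end{equation}
Then $p\in K_n^+$ and $q:=H'^{-1}pH\in K_n^+$.
\end{lemma}

\begin{proof}
We first show that $\bar p$ is unitary. Multiplying the two relations gives
\[
\Tr(pE_jF_kp^\dag)=\sum_{i,l}\Tr(E_iF'_l)P_{ij}Q_{lk}=\tfrac1n1=\Tr(E_jF_k)1 .
\]
The matrices $E_jF_k=n^{-1/2}H_{jk}\,e_jf_k^\dag$ span $M_n(\C)$, so
$\Tr(pXp^\dag)=\Tr(X)1$ for every scalar matrix $X$. For $X=e_ke_l^\dag$ this
reads $\sum_ip_{ik}p_{il}^*=\delta_{kl}1$, that is, $\bar p^\dag\bar p=I$.
Hence $I-\bar p\bar p^\dag$ is a projection. Its trace is
$n1-\sum_{i,j}p_{ij}^*p_{ij}$, which vanishes because $p^\dag p=I$. A positive
matrix with zero trace is zero, so $\bar p$ is unitary.

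Written in entries, the first relation in \eqref{eq.criterion} says that
$p_{ik}p_{jk}^*=\delta_{ij}P_{ik}$. In particular, every $p_{ik}$ is a partial
isometry. For fixed $i$, the initial projections $p_{ik}^*p_{ik}$ sum to
$(\bar p\bar p^\dag)_{ii}=1$. They are thus mutually orthogonal, which gives
$p_{ik}p_{il}^*=\delta_{kl}P_{ik}$. So for $v=p$ both sides of \eqref{eq.Kn}
equal $\delta_{ij}\delta_{kl}P_{ik}$, and $p\in K_n^+$.

Finally, $q=H'^{-1}pH$ and $\bar q=(\overline{H'})^{-1}\bar p\bar H$ are
unitary, and the second relation in \eqref{eq.criterion} says that
$qE_jq^\dag=\sum_iE_i\otimes Q_{ij}$. The previous paragraph therefore applies
to $q$ as well.
\end{proof}

\subsection{Convolution operators}

Consider the numbers
\[
R^{ab}_{jk}=\tfrac1n\,H_{aj}\bar H_{bj}\bar H_{ak}H_{bk}.
\]
For fixed $j,k$, the matrix $R_{jk}=(R^{ab}_{jk})_{a,b}$ is the projection onto
the unit vector $n^{-1/2}(H_{aj}\bar H_{ak})_a$. Since $H$ has unimodular
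entries and orthogonal columns, these vectors form an orthonormal basis when
either $j$ or $k$ is held fixed. So $(R_{jk})_{j,k}$ is magic, and
$u_{jk}\mapsto R_{jk}$ defines a unital $*$-homomorphism
$\pi\colon C(S_n^+)\to M_n(\C)$.

For fixed $a,b$, the matrix $R^{ab}=(R^{ab}_{jk})_{j,k}$ is the projection onto
$n^{-1/2}(H_{aj}\bar H_{bj})_j$. Since the rows of $H$ are orthogonal too,
$(R^{ab})_{a,b}$ is also magic.

With $\Sigma$ denoting the tensor flip, define unital $*$-homomorphisms
\[
\alpha=(\pi\otimes\id)\Delta,\qquad\beta=(\pi'\otimes\id)\Sigma\Delta
\]
from $C(S_n^+)$ to $M_n(C(S_n^+))$. Write $\alpha_{ab}(x)$ and $\beta_{ab}(x)$
for the entries of $\alpha(x)$ and $\beta(x)$. On generators,
\begin{equation}\label{eq.generators}
\alpha_{ab}(u_{jk})=\sum_iR^{ab}_{ji}\,u_{ik},\qquad
\beta_{ab}(u_{jk})=\sum_iu_{ji}\,R'^{ab}_{ik}.
\end{equation}

\begin{lemma}\label{L.magic}
There is a magic matrix $P$ with entries in $B(L^2(S_n^+))$ such that
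$P\alpha(x)P^\dag=\beta(x)$ for all $x\in C(S_n^+)$.
\end{lemma}

\begin{proof}
By \eqref{eq.Haar} we have $h\circ\alpha_{bb}=h=h\circ\beta_{bb}$. Since
$\alpha$ is a $*$-homomorphism,
\[
\sum_a\|\alpha_{ab}(x)\Omega\|^2=h(\alpha_{bb}(x^*x))=\|x\Omega\|^2,
\]
and likewise for $\beta$. Hence there are well-defined contractions
$V_{ab},W_{ab}$ on $L^2(S_n^+)$ with
\[
V_{ab}\,x\Omega=\alpha_{ab}(x)\Omega,\qquad
W_{ab}\,x\Omega=\beta_{ab}(x)\Omega .
\]
The identity $\alpha_{ab}(xy)=\sum_c\alpha_{ac}(x)\alpha_{cb}(y)$ and its
analogue for $\beta$ show that the matrices $V=(V_{ab})$ and $W=(W_{ab})$
satisfy
\begin{equation}\label{eq.implement}
V(I\otimes x)=\alpha(x)V,\qquad W(I\otimes x)=\beta(x)W .
\end{equation}
Combined with \eqref{eq.generators}, the same identities give
\begin{equation}\label{eq.words}
\alpha_{ab}(u^{\otimes m})=R^{ab}_{(m)}\,u^{\otimes m},\qquad
\beta_{ab}(u^{\otimes m})=u^{\otimes m}\,R'^{ab}_{(m)},
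\end{equation}
where
\[
R^{ab}_{(m)}=\sum_{c_1,\dots,c_{m-1}}
R^{ac_1}\otimes R^{c_1c_2}\otimes\cdots\otimes R^{c_{m-1}b}
\in M_n(\C)^{\otimes m}.
\]
The matrix $(R^{ab}_{(m)})_{a,b}$ is a product of $m$ magic matrices with
entries in different tensor factors, so it is magic by $(*)$. It now follows
from \eqref{eq.words} and density that $V_{ab}^2=V_{ab}$ and
$\sum_aV_{ab}=\sum_bV_{ab}=1$. An idempotent contraction is an orthogonal
projection, so $V$ is magic. For the same reason, so is $W$.

By \eqref{eq.words}, both $\alpha_{ab}\circ\beta_{cd}$ and
$\beta_{cd}\circ\alpha_{ab}$ send $u^{\otimes m}$ to
$R^{ab}_{(m)}u^{\otimes m}R'^{cd}_{(m)}$. Thus the entries of $V$ commute with
those of $W$, and $P:=WV^\dag$ is magic by $(*)$. Finally,
\eqref{eq.implement} gives
$P\alpha(x)P^\dag=W(I\otimes x)W^\dag=\beta(x)$.
\end{proof}

\subsection{The equivalence}

It remains to multiply $P$ by two diagonal matrices.

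\begin{proof}[Proof of Theorem \ref{T.main}]
The projections $u_{11},\dots,u_{n1}$ sum to $1$, so the elements
$z_a=\sum_k\bar H_{ak}u_{k1}$ are unitary. With $P$ as in Lemma \ref{L.magic},
define the unitaries
\[
Z=\diag(z_1,\dots,z_n),\qquad D=\diag(H'_{11},\dots,H'_{n1}),\qquad p=DPZ .
\]
We check the two relations \eqref{eq.criterion}.

Since $(PE_jP^\dag)_{ab}=P_{aj}P_{bj}=\delta_{ab}P_{aj}$, and since $Z$ and $D$
commute with every $E_i$, we have $pE_jp^\dag=\sum_iE_i\otimes P_{ij}$.

For the second relation, \eqref{eq.generators} gives
\begin{align*}
(ZF_jZ^\dag)_{ab}
&=\tfrac1nH_{aj}\bar H_{bj}\sum_k\bar H_{ak}H_{bk}\,u_{k1}
=\alpha_{ab}(u_{j1}),\\
(D\beta(u_{j1})D^\dag)_{ab}
&=H'_{a1}\overline{H'_{b1}}\sum_iR'^{ab}_{i1}\,u_{ji}
=\sum_i(F'_i)_{ab}\,u_{ji}.
\end{align*}
Therefore
\[
pF_jp^\dag=DP\alpha(u_{j1})P^\dag D^\dag=D\beta(u_{j1})D^\dag
=\sum_iF'_i\otimes u_{ji}.
\]
The matrix $Q_{ij}=u_{ji}$ is magic, so Lemma \ref{L.criterion} shows that $p$
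and $q=H'^{-1}pH$ belong to $K_n^+$.
\end{proof}

\subsection{Real Hadamard matrices}

For real matrices the entries of $p$ and $q$ can be made self-adjoint by a
standard $2\times2$ matrix trick (compare \cite{BDV13}). This recovers
Gromada's theorem.

\begin{corollary}[{\cite[Theorem 6.3]{Gro22}}]
Any two real Hadamard matrices of the same size are $2$-quantum equivalent.
\end{corollary}

\begin{proof}
Take $p,q$ from Theorem \ref{T.main} and replace each entry $x$ by
$\hat x=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$. We saw in
the proof of Lemma \ref{L.criterion} that $x$ is a partial isometry, so
$\hat x$ is a self-adjoint partial isometry. After reordering indices, the
resulting matrices $\hat p,\hat q$ become
$\left(\begin{smallmatrix}0&p\\\bar p&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&q\\\bar q&0\end{smallmatrix}\right)$, which are
unitary. Hence $\hat p,\hat q\in H_n^+$. The map $x\mapsto\hat x$ is
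real-linear and $H,H'$ are real, so $H'q=pH$ implies $H'\hat q=\hat pH$.
\end{proof}

\end{document}
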